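\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fC}{\mathfrak C}
\newcommand{\D}{\mathrm D}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ost}{\Omega_{\mathrm{st}}}
\newcommand{\sform}{\boldsymbol\omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\aver}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of a-posteriori KAM theorems]{A short proof of the
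a-posteriori KAM theorems for partially integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the ordinary and the generalized
iso-energetic KAM theorems of Haro and Luque. These theorems produce
$d$-dimensional invariant tori near approximately invariant ones, for
Hamiltonian systems with $n$ degrees of freedom and $n-d$ extra first integrals
in involution. We keep one transversal bundle fixed during the whole iteration,
and we use neither symplectic frames nor approximate reducibility for the
iterates. The torsion then depends pointwise on the parameterization and its
first derivative, and a single Wronskian identity solves the linearized equation
with an exact formula for the remainder. One argument yields both theorems, with
explicit constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

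The theory founded by Kolmogorov \cite{Kol54}, Arnold \cite{Arn63} and Moser
\cite{Mos62} shows that non-degenerate quasi-periodic motions with Diophantine
frequencies survive small perturbations. Its a-posteriori form makes no
reference to an integrable system: a torus which is invariant up to a small
error lies close to a truly invariant one. This point of view goes back to
\cite{Mos66,Zeh75,SZ89}. It was developed without action-angle variables in
\cite{LGJV05}, and the resulting parameterization method \cite{HCFLM16} now
supports computer assisted proofs \cite{FHL17}.

Haro and Luque \cite{HL19} extended the method to systems with additional first
integrals in involution, in the original coordinates of the problem. They proved
an ordinary theorem, with prescribed frequency, and a generalized iso-energetic
theorem, with prescribed direction of the frequency and prescribed value of a
conserved quantity. In both, the error has to be small compared with
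$\gamma^4\rho^{4\tau}$, where $(\gamma,\tau)$ are the Diophantine constants and
$\rho$ is the width of analyticity. Later Figueras and Haro \cite{FH24},
building on Villanueva \cite{Vil17}, reached the better threshold
$\gamma^2\rho^{2\tau+1}$ for a prescribed frequency and a compatible almost
complex structure, by a more elaborate scheme that involves the flows of the
first integrals. Short proofs of Kolmogorov's theorem are known in other
frameworks, such as action-angle coordinates \cite{Fej10} or finite regularity
\cite{AS23}, but they do not contain these statements.

The proofs in \cite{FHL17,HL19,FH24} share a pattern. At every step one attaches
an approximately symplectic frame to the current torus and shows that it
approximately reduces the linearized equation to triangular form. One then
estimates how the frame and the torsion change under the correction. In
\cite{HL19} the derivative of the frame along the flow has to be followed too,
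and this control takes up most of the proof.

The purpose of this paper is to prove both theorems of \cite{HL19} without that
pattern. Let $K$ be the current parameterization, $L$ its tangent frame,
$\Omega$ the symplectic matrix and $\cX$ the linearized operator. There are two
simplifications.
\begin{itemize}
\item \emph{The transversal bundle does not move.} Let $N_0$ be the normal frame
of the initial torus. We only rescale it, to $N=N_0S^{-1}$ with
$L^\top\Omega N=-I$, and we read tangential components with the first $n$ rows
$U$ of the exact inverse of $(L\ \,N_0)$. Since $UN_0=0$, the torsion is
\[
U\cX N=U(\cX N_0)S^{-1},
\]
and no moving object is differentiated. Non-degeneracy is therefore checked
once, on a $C^1$ ball around the initial torus (Lemma~\ref{lem:frame}).
\item \emph{The linearized equation is not reduced.} The identity
\eqref{eq:wronskian} shows that a suitable correction along $N$ makes the error
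tangential up to quadratic terms, and a correction along $L$ then removes it.
The remainder is given exactly by \eqref{eq:remainder}. The same identity proves
that $L$ is approximately Lagrangian.
\end{itemize}
The iso-energetic case costs one more scalar unknown, so the two theorems are
proved together. The saving does not come from leaving constants unspecified:
all of them are computed, and about twenty formulas take the place of about a
hundred in \cite{HL19}.

Several ingredients are borrowed. The two consecutive cohomological equations
are Kolmogorov's. Solving the linearized equation only up to quadratic terms,
using that tangent vectors almost solve its homogeneous version, is an idea of
\cite{Mos66,Zeh75,SZ89}. Approximate isotropy is from \cite{LGJV05}, and
Lemma~\ref{lem:geom} reorganizes computations of \cite[Section~4]{HL19}. Normal
and tangential corrections are treated separately in \cite{Vil17,FH24}, and
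\cite{FH24} has a different formula for the torsion, for compatible structures,
which is also free of derivatives of the frame. The closest precedent of our
fixed bundle is in \cite{FHL17} and \cite[Chapter~4]{HCFLM16}. There a fixed
transversal map serves as the seed from which a symplectic frame is rebuilt at
each step, whereas we work in the fixed bundle itself.

Section~\ref{sec:back} sets up the problem and Section~\ref{sec:thms} states the
theorems. Section~\ref{sec:lemmas} contains the lemmas on approximately
invariant tori, and Section~\ref{sec:proof} the iteration. The classical small
divisor estimate is proved in Appendix~\ref{app:russ}, and the constants are
listed in Appendix~\ref{app:const}. No result of \cite{HL19} is used.

\section{Background and elementary constructions}\label{sec:back}

\subsection{Basic notation}

We write $|\cdot|$ for the Euclidean norm and for the operator norms that it
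induces on matrices and multilinear maps. Thus $|M^\top|=|M|$, and the norm of a
block matrix is at most the sum of the norms of its blocks. By the Neumann
series, if $|M^{-1}|\le\sigma$ and $|\bar M-M|\le 1/(2\sigma)$, then
\begin{equation}\label{eq:neumann}
|\bar M^{-1}|\le2\sigma,\qquad |\bar M^{-1}-M^{-1}|\le2\sigma^2|\bar M-M|.
\end{equation}

Let $\TT^d=\RR^d/\ZZ^d$ and
$\TT^d_s=\{\theta\in\CC^d/\ZZ^d:\max_i|\operatorname{Im}\theta_i|<s\}$. For a
map $u$ on $\TT^d_s$, we denote by $\norm u_s$ the supremum of $|u|$ and by
$\aver u$ the average over $\TT^d$. Real-analytic means holomorphic and real at
real points, and $\cA(\TT^d_s)$ consists of the real-analytic maps that extend
continuously to the closed strip. Cauchy's inequality along complex lines gives
$\norm{\D u}_{s-\delta}\le\norm u_s/\delta$. For $\gamma>0$ and $\tau\ge d-1$ we
set
\[
\cD_{\gamma,\tau}=\{\omega\in\RR^d:\ |k\cdot\omega|\ge\gamma|k|_1^{-\tau}
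\text{ for all }k\in\ZZ^d\setminus\{0\}\},\qquad |k|_1=\textstyle\sum_i|k_i|.
\]

\subsection{Hamiltonian systems, conserved quantities and invariant tori}
\label{ssec:ham}

Let $\cM\subset\RR^{2n}$ be open, with an exact symplectic form $\sform$ of
matrix $\Omega(z)$. The vector field of a function $f$ is defined by
$\Omega X_f=(\D f)^\top$, and $f,g$ are in involution if $\D f\,X_g=0$. We fix
$2\le d\le n$, so that $\tau\ge1$. We also fix a Hamiltonian $h$ and functions
$p=(p_1,\dots,p_{n-d})$ and $c$, such that $h,p_1,\dots,p_{n-d},c$ are pairwise
in involution. For instance, $c$ may be $h$ or one of the $p_i$. Let $X_p$ be
the matrix with columns $X_{p_i}$. The flow of $X_h$ preserves $\sform$ and
commutes with the flows of the $X_{p_i}$, that is,
\begin{equation}\label{eq:structure}
\D\Omega[X_h]+(\D X_h)^\top\Omega+\Omega\,\D X_h=0,\qquad
\D X_h\,X_p=\D X_p[X_h].
\end{equation}

Consider a pair $(K,\omega)$, with $K:\TT^d\to\cM$ and $\omega\in\RR^d$. Once
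$K$ is given, functions on phase space are evaluated at $K(\theta)$, so that
$\Omega$, $\D X_h$, $\D c$ stand for $\Omega\circ K$, $(\D X_h)\circ K$,
$(\D c)\circ K$. We put $\fL u=-\D u[\omega]$ and
\[
E=X_h+\fL K,\qquad L=(\D K\ \ X_p),\qquad \cX V=\D X_h\,V+\fL V,\qquad
\hat\omega=\begin{pmatrix}\omega\\0_{n-d}\end{pmatrix}.
\]
The torus is invariant with frequency $\omega$ when the error $E$ vanishes. The
$2n\times n$ matrix $L$ is the tangent frame, and $\cX$ is the linearization of
$K\mapsto E$. Note that $\fL K=-L\hat\omega$, and that for any function $f$ on
phase space
\begin{equation}\label{eq:rules}
\fL(f\circ K)=\D f[E]-\D f[X_h],\qquad \cX(V\xi)=(\cX V)\xi+V\fL\xi .
\end{equation}

\subsection{The normal frame and the torsion of the initial torus}

The given approximate solution is called $(K_0,\omega_0)$, and the objects
attached to it carry the subscript $0$. Let $G(z)$ be the matrix of a Riemannian
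metric on $\cM$, and define $J$ by $J^\top\Omega=G$. Then $\Omega J=-G$, and
$GJ=J^\top\Omega J$ is antisymmetric. Along $K_0$ we set
\begin{equation}\label{eq:N0}
B=(L_0^\top GL_0)^{-1},\qquad A=-\tfrac12BL_0^\top GJL_0B,\qquad
N_0=L_0A+JL_0B .
\end{equation}
This is Case II of \cite{HL19}, where $N_0$ is called $N$. In Case III one has
$J^2=-I$, hence $GJ=\Omega$, and one takes $A=0$ instead. We treat both cases.
The torsion and the extended torsion are
\[
T_0=N_0^\top\Omega\,\cX_0N_0,\qquad
T_{c,0}=\begin{pmatrix}T_0&\hat\omega_0\\ \D c\,N_0&0\end{pmatrix}.
\]

\section{The a-posteriori KAM theorems}\label{sec:thms}

\subsection{Ordinary KAM theorem}

\begin{theorem}\label{thm:ord}
In the setting of Section~\ref{sec:back}, assume the following.
\begin{itemize}
\item[$H_1$] The maps $\Omega,G,J,h,p,c,X_h,X_p$ extend holomorphically to a
domain $\cB\subset\CC^{2n}$ whose set of real points is $\cM$. On $\cB$, the
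constants $m_\Omega,m_G,m_J,m_p$ bound respectively $\Omega,G,J,X_p$ and their
first derivatives, $m_h$ bounds $X_h$, $\D X_h$ and $\D^2X_h$, and $\D c$ is
bounded.
\item[$H_2$] $K_0$ and $\D K_0$ belong to $\cA(\TT^d_\rho)$,
$K_0(\TT^d_\rho)\subset\cB$, and for some $0<\eta\le1$
\[
\norm{\D K_0}_\rho+\eta<\sigma_K,\qquad
\dist(K_0(\TT^d_\rho),\partial\cB)>\eta .
\]
\item[$H_3$] $B$ is defined on $\TT^d_\rho$ and $\norm B_\rho\le\sigma_B$.
\item[$H_4$] $\aver{T_0}$ is invertible and $|\aver{T_0}^{-1}|\le\sigma_T$.
\item[$H_5$] $\omega_0\in\cD_{\gamma,\tau}$.
\end{itemize}
Given $0<\rho_\infty<\rho$, let $\fC_1,\fC_2,\fC_3$ be the constants of
Appendix~\ref{app:const}. If $\ep_0=\norm{E_0}_\rho$ satisfies
\begin{equation}\label{eq:hyp}
\frac{\fC_1\ep_0}{\gamma^4\rho^{4\tau}}<1,
\end{equation}
then there is $K_\infty\in\cA(\TT^d_{\rho_\infty})$ with
$X_h\circ K_\infty=\D K_\infty\,\omega_0$ and
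\begin{equation}\label{eq:close}
\norm{K_\infty-K_0}_{\rho_\infty}\le\frac{\fC_2\ep_0}{\gamma^2\rho^{2\tau}}
\le\eta,\qquad \norm{\D K_\infty-\D K_0}_{\rho_\infty}\le\eta .
\end{equation}
In particular $\norm{\D K_\infty}_{\rho_\infty}<\sigma_K$ and
$\dist(K_\infty(\TT^d_{\rho_\infty}),\partial\cB)>0$. Moreover,
\[
|\aver{c\circ K_\infty}-\aver{c\circ K_0}|\le
\frac{\fC_3\ep_0}{\gamma^2\rho^{2\tau}} .
\]
\end{theorem}

\subsection{Generalized iso-energetic KAM theorem}

\begin{theorem}\label{thm:iso}
Let $c_0\in\RR$. Assume $H_2$, $H_3$ and the following.
\begin{itemize}
\item[$H_1'$] $H_1$ holds, and $m_c$ bounds $\D c$ and $\D^2c$ on $\cB$.
\item[$H_4'$] $\aver{T_{c,0}}$ is invertible and
$|\aver{T_{c,0}}^{-1}|\le\sigma_T$.
\item[$H_5'$] $\omega_0$ lies in $\Theta=\{t\omega_*:1<t<\sigma_\omega\}$, where
$\omega_*\in\cD_{\gamma,\tau}$, and $\eta$ is chosen so that $\eta|\omega_0|$ is
less than the distance from $\omega_0$ to the endpoints of $\Theta$.
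\end{itemize}
Given $0<\rho_\infty<\rho$, let $\fC_1,\fC_2,\fC_3$ be the constants of
Appendix~\ref{app:const}. If
$\ep_0=\max\{\norm{E_0}_\rho,|\aver{c\circ K_0}-c_0|\}$ satisfies
\eqref{eq:hyp}, then there are $\omega_\infty\in\Theta$ and
$K_\infty\in\cA(\TT^d_{\rho_\infty})$ satisfying \eqref{eq:close} and
\[
X_h\circ K_\infty=\D K_\infty\,\omega_\infty,\qquad
\aver{c\circ K_\infty}=c_0,\qquad
|\omega_\infty-\omega_0|\le\frac{\fC_3\ep_0}{\gamma\rho^\tau}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1 and 3.6 of \cite{HL19} (arXiv numbering),
which are written with maximum norms and row sums. A bound in those norms,
multiplied by $\sqrt{2n}$, is a bound in ours. Conversely, the norm used there
of a matrix function, or of its transpose, is at most $2n$ times ours. Choose
$\eta$ as above and so that $2n\eta$ is less than the margins
$\sigma_K-\norm{\D K_0}_\rho$ and $\sigma_{K^\top}-\norm{(\D K_0)^\top}_\rho$ of
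\cite{HL19}. Then the hypotheses of \cite{HL19} imply ours, and our conclusions
imply theirs, with each $\fC_i$ multiplied by $\sqrt{2n}$. Our bound for
$\omega_\infty-\omega_0$ is the one reached in the proof in \cite{HL19}, and it
implies the one stated there. We do not need bounds on the second derivatives of
$G$, $J$, $GJ$ and $X_p$, nor margins in $H_3$, $H_4$ and $H_4'$.
\end{remark}

\begin{remark}
Our constants are explicit functions of the same data as those of \cite{HL19},
and they stay bounded as $\gamma,\rho\to0$ with $\rho_\infty/\rho$ and the other
data fixed. They are given by different formulas, and we make no claim about
which are numerically smaller in a given example.
\end{remark}

\section{Some lemmas on approximately invariant tori}\label{sec:lemmas}

From now on the hypotheses of one of the two theorems are in force. We write the
argument for Theorem~\ref{thm:iso}, with $m_\omega=|\omega_0|$ and
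$e=\aver{c\circ K}-c_0$. \emph{For Theorem~\ref{thm:ord}, put $\lambda=1$ and
$\mu=e=m_c=m_\omega=0$ below, delete the last row and column of the extended
torsions, and omit the equations and estimates that involve $c$.} The constants
$C_\bullet$, $\chi$ and $0<r\le\eta$ are those of Appendix~\ref{app:const}. Each
of them depends only on the data and on the preceding ones.

\subsection{Cohomological equations}

\begin{lemma}[R\"ussmann \cite{Rus75}]\label{lem:russ}
Let $\omega\in\cD_{\gamma,\tau}$, and let $v$ be a bounded real-analytic matrix
function on $\TT^d_s$. The equation $\fL u=v-\aver v$ has a unique real-analytic
solution $u=\fR v$ with zero average, and for $0<\delta<s$
\[
\norm{\fR v}_{s-\delta}\le\frac{c_R}{\gamma\delta^\tau}\norm v_s,\qquad
c_R^2=\frac{2^d\,\Gamma(2\tau+1)}{12\,(2\pi)^{2\tau}} .
\]
\end{lemma}

A proof is in Appendix~\ref{app:russ}. We measure all losses with one factor:
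\[
\delta_0=\frac{\rho-\rho_\infty}8,\qquad
\bar c=\max\{c_R,\gamma\delta_0^\tau,\gamma\delta_0^{\tau-1}\},\qquad
\Lambda(\delta)=\frac{\bar c}{\gamma\delta^\tau}.
\]
For $\delta\le\delta_0$ we have $\Lambda(\delta)\ge\max\{1,1/\delta\}$, so
$\Lambda(\delta)$ bounds both $\fR$ and $\D$ when the strip shrinks by $\delta$.
With $\Lambda_0=\Lambda(\delta_0)$, hypothesis \eqref{eq:hyp} says that
\begin{equation}\label{eq:small}
2^{4\tau}C_E\Lambda_0^4\ep_0<1,\qquad
C_r\Lambda_0^2\ep_0<r\min\{1,\delta_0\}.
\end{equation}

\subsection{Approximate geometric properties}

We call $(K,\omega)$ \emph{admissible on $\TT^d_s$}, where $s\le\rho$, if $K$ is
real-analytic there and
\[
\norm{K-K_0}_s\le r,\qquad\norm{\D K-\D K_0}_s\le r,\qquad
\omega=\lambda\omega_0\ \text{ with }\ |\lambda-1|\le r .
\]
Then $\omega\in\cD_{\gamma,\tau}$, and $K(\theta)$ lies in the closed ball of
radius $r$ about $K_0(\theta)$, which is a convex subset of $\cB$. We put
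\[
W=L^\top\Omega,\qquad\Omega_L=WL,\qquad
Z=(\cX L)^\top\Omega+L^\top\D\Omega[E],
\]
and note that $\norm L_s\le\sigma_K+1+m_p=C_L$ and
$\norm W_s\le m_\Omega C_L=C_W$.

\begin{lemma}\label{lem:geom}
Let $(K,\omega)$ be admissible on $\TT^d_s$, with $\norm E_s\le\ep$. Then
$\aver{WE}=0$, and every analytic $V$ with $2n$ rows satisfies
\begin{equation}\label{eq:wronskian}
\fL(WV)=W\cX V+ZV .
\end{equation}
Moreover, if $0<\delta\le\delta_0$, $2\delta<s$ and $\Lambda=\Lambda(\delta)$,
then
\begin{align*}
\norm{\cX L}_{s-\delta}&\le C_L\Lambda\ep,&
\norm Z_{s-\delta}&\le2C_W\Lambda\ep,\\
\norm{\Omega_L}_{s-2\delta}&\le3C_WC_L\Lambda^2\ep,&
\norm{\D c\,L}_{s-2\delta}&\le m_c\Lambda^2\ep .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:rules} and \eqref{eq:structure},
$\fL\Omega=\D\Omega[E]+(\D X_h)^\top\Omega+\Omega\,\D X_h$. So
\eqref{eq:wronskian} is the Leibniz rule for $L^\top\Omega V$.

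If $f$ is $h$ or one of the $p_i$, then
$WX_f=(\D f\,L)^\top=(\D(f\circ K)\ \ 0)^\top$ has zero average. Hence the last
$n-d$ columns and rows of the antisymmetric matrix $\Omega_L$ have zero average.
So does the remaining block, which represents the exact form $K^*\sform$. Thus
$\aver{\Omega_L}=0$, and $WE=WX_h-\Omega_L\hat\omega$ has zero average too.

Differentiating the definition of $E$, and using \eqref{eq:rules} and
\eqref{eq:structure} for $X_p$, we get
\[
\cX L=(\D E\ \ \D X_p[E]).
\]
Since $1+m_p\le C_L$, this gives the bounds for $\cX L$ and $Z$. Taking $V=L$ in
\eqref{eq:wronskian} gives $\Omega_L=\fR(W\cX L+ZL)$, whence the third bound.
Finally, $\fL(c\circ K)=\D c\,E$, so that
$\D c\,L=(\D(c\circ K)\ \ 0)=(\D\fR(\D c\,E)\ \ 0)$.
\end{proof}

Applied to the initial pair, the lemma and the second inequality in
\eqref{eq:small} give
\begin{equation}\label{eq:initial}
\ep_0\le\Lambda_0\ep_0\le1,\qquad\norm{\cX_0L_0}_{\rho-\delta_0}\le C_L,\qquad
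\norm{\Omega_{L_0}}_{\rho-2\delta_0}\le r .
\end{equation}

\subsection{A fixed transversal bundle}

The metric enters the proof only through the next lemma, which concerns the
initial torus alone. Let
\[
\Sigma_0=(L_0\ \,N_0)^\top\,\Omega(K_0)\,(L_0\ \,N_0),\qquad
\Ost=\begin{pmatrix}0&-I_n\\I_n&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:N0}
On $\TT^d_{\rho-2\delta_0}$ we have
\[
|N_0|\le C_N,\qquad|\fL_0N_0|\le C_N',\qquad
|\Sigma_0-\Ost|\le(1+C_A^2+\sigma_B^2)\,r .
\]
\end{lemma}

\begin{proof}
Say that $f$ has type $(C,k)$ if $|f|\le C$ and $|\fL_0f|\le kC$ on this strip.
In a product, the numbers $C$ multiply and the numbers $k$ add. Let $a=1+m_h$.
By \eqref{eq:initial}, $|\fL_0K_0|\le a$ and
$|\fL_0L_0|=|\cX_0L_0-\D X_hL_0|\le aC_L$. So $G$, $J$, $L_0$ have types
$(m_G,a)$, $(m_J,a)$, $(C_L,a)$. Since
$\fL_0B=-B\,\fL_0(L_0^\top GL_0)B$, the matrix $B$ has type $(\sigma_B,3a\chi)$,
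where $\chi=\sigma_Bm_GC_L^2$. By \eqref{eq:N0}, $A$ has type $(C_A,a(4+6\chi))$
and $N_0$ has type $(C_N,a(5+6\chi))$. This proves the first two bounds.

The matrix $M=JL_0B$ satisfies $L_0^\top\Omega M=-I$. Also, $M^\top\Omega M$
equals $-2A=A^\top-A$ in Case II, and $B\Omega_{L_0}B$ in Case III. Expanding
$N_0=L_0A+M$, we find that $\Sigma_0-\Ost$ is, respectively,
\[
\begin{pmatrix}I\\A^\top\end{pmatrix}\Omega_{L_0}\begin{pmatrix}I&A\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}\Omega_{L_0}&0\\0&B\Omega_{L_0}B\end{pmatrix}.
\]
The last bound follows from \eqref{eq:initial}.
\end{proof}

We now show that the bundle spanned by $N_0$ serves for all admissible pairs.

\begin{lemma}\label{lem:frame}
Let $(K,\omega)$ be admissible on $\TT^d_s$, with $s\le\rho-2\delta_0$. There
are real-analytic matrices $N$ and $U$ on $\TT^d_s$, of sizes $2n\times n$ and
$n\times2n$, such that $(L\ \,N)$ is invertible,
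\[
UL=I,\qquad UN=0,\qquad WN=-I,\qquad\norm N_s\le2C_N,\qquad\norm U_s\le C_U,
\]
and such that the matrices
\[
T=U\cX N,\qquad T_c=\begin{pmatrix}T&\hat\omega_0\\ \D c\,N&0\end{pmatrix}
\]
satisfy $\norm{T_c}_s\le C_T$ and $|\aver{T_c}^{-1}|\le2\sigma_T$.
\end{lemma}

\begin{proof}
All bounds are pointwise on $\TT^d_s$. Let $\kappa=C_\Sigma r$. By the choice of
$r$,
\[
r\le\kappa\le\tfrac12,\qquad4\kappa C_T\le1/(2\sigma_T).
\]
Put $P=(L\ \,N_0)$ and $\Sigma=P^\top\Omega P$. We have $|P|\le C_L+C_N=C_P$,
$|L-L_0|\le C_Pr$ and $|\Omega(K)-\Omega(K_0)|\le m_\Omega r$. Hence
$|\Sigma-\Sigma_0|\le3m_\Omega C_P^2r$, and Lemma~\ref{lem:N0} gives
$|\Sigma-\Ost|\le\kappa$. Looking at the upper right block, $S=-WN_0$ satisfies
$|S-I|\le\kappa$. By \eqref{eq:neumann}, the matrices $\Sigma$ and $S$ are
invertible, and therefore so is $P$.

Define $N=N_0S^{-1}$, and let $U$ consist of the first $n$ rows of
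$P^{-1}=\Sigma^{-1}P^\top\Omega$. The three algebraic identities hold by
construction. Since $UN_0=0$, the product rule in \eqref{eq:rules} gives
\[
T=U\,(\cX N_0)\,S^{-1},\qquad\cX N_0=\D X_h(K)N_0+\lambda\fL_0N_0 .
\]
We compare these three factors with those of
$T_0=(N_0^\top\Omega(K_0))\,(\cX_0N_0)\,I$. The first $n$ rows of
$\Ost^{-1}P^\top\Omega$ are $N_0^\top\Omega(K)$. So \eqref{eq:neumann} and
Lemma~\ref{lem:N0} yield
\begin{align*}
|U|&\le2m_\Omega C_P=C_U,&
|U-N_0^\top\Omega(K_0)|&\le\kappa C_U+m_\Omega C_Nr\le2\kappa C_U,\\
|\cX N_0|&\le m_hC_N+2C_N'=C_X,&
|\cX N_0-\cX_0N_0|&\le\kappa C_X,\\
|S^{-1}|&\le2,&|S^{-1}-I|&\le2\kappa .
\end{align*}
The factors of $T_0$ obey the bounds on the left as well. Therefore
$|T|\le2C_UC_X$ and $|T-T_0|\le8\kappa C_UC_X$. Likewise $|N|\le2C_N$ and
$|\D c(K)N-\D c(K_0)N_0|\le4\kappa m_cC_N$. Altogether,
\[
|T_c|\le2C_UC_X+2m_cC_N+m_\omega=C_T,\qquad
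|T_c-T_{c,0}|\le4\kappa C_T\le1/(2\sigma_T),
\]
and \eqref{eq:neumann} applies to the averages.
\end{proof}

\section{Proof of the KAM theorems}\label{sec:proof}

We say that a pair has \emph{error at most $\ep$ on $\TT^d_s$} if
$\norm E_s\le\ep$ and $|e|\le\ep$.

\subsection{One step of the iteration}

\begin{lemma}\label{lem:step}
Let $(K,\omega)$ be admissible with error at most $\ep$ on $\TT^d_s$, where
$s\le\rho-2\delta_0$. Let $0<\delta\le\delta_0$, $3\delta<s$ and
$\Lambda=\Lambda(\delta)$. There are a real-analytic map $\Delta$ and a real
number $\mu$ with
\[
\norm\Delta_{s-2\delta}\le C_\Delta\Lambda^2\ep,\qquad|\mu|\le C_y\Lambda\ep,
\]
such that the pair $(K+\Delta,\omega-\mu\omega_0)$, if it is admissible on
$\TT^d_{s-3\delta}$, has error at most $C_E\Lambda^4\ep^2$ there.
\end{lemma}

\begin{proof}
Take $N,U,T,T_c$ from Lemma~\ref{lem:frame}. We construct $\Delta=Ny+L\xi$.

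\smallskip\noindent\emph{Step 1: The normal correction.}
Let $y=y_0+\fR(WE)$, with $y_0\in\RR^n$ to be chosen. Since $\aver{WE}=0$, we
have $\fL y=WE$. Decompose the corrected linear error in the frame $(L\ \,N)$:
\[
E+\cX(Ny)=L\alpha+N\beta .
\]
Multiplying by $U$ gives $\alpha=UE+Ty$. Multiplying by $W$ gives
$WE+W\cX(Ny)=\Omega_L\alpha-\beta$. On the other hand, \eqref{eq:wronskian} with
$V=Ny$ reads $-WE=W\cX(Ny)+ZNy$. Hence
\[
\beta=\Omega_L\alpha+ZNy,
\]
which is of second order in $\ep$.

\smallskip\noindent\emph{Step 2: The tangential correction.}
We choose $y_0$ and $\mu$ so that
\begin{equation}\label{eq:averages}
\aver\alpha+\mu\hat\omega_0=0,\qquad e+\aver{\D c\,Ny}=0 .
\end{equation}
This is the linear system
\[
\aver{T_c}\begin{pmatrix}y_0\\ \mu\end{pmatrix}
=-\begin{pmatrix}\aver{UE}\\e\end{pmatrix}
-\Big\langle T_c\begin{pmatrix}\fR(WE)\\0\end{pmatrix}\Big\rangle,
\]
which has a unique solution. Let $\xi=-\fR\alpha$. Then
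$\alpha+\fL\xi+\mu\hat\omega_0=0$, and by \eqref{eq:rules}
\begin{equation}\label{eq:remainder}
E+\cX\Delta+\mu L\hat\omega_0=N\beta+(\cX L)\xi .
\end{equation}

\smallskip\noindent\emph{Step 3: The estimates.}
We have $\norm{\fR(WE)}_{s-\delta}\le C_W\Lambda\ep$. Lemmas~\ref{lem:russ},
\ref{lem:geom} and~\ref{lem:frame} now give, in this order,
\begin{align*}
|\mu|,\ \norm y_{s-\delta}&\le\big(C_W+2\sigma_T(1+C_U+C_TC_W)\big)\Lambda\ep
=C_y\Lambda\ep,\\
\norm\alpha_{s-\delta}&\le(C_U+C_TC_y)\Lambda\ep=C_\alpha\Lambda\ep,\\
\norm\xi_{s-2\delta}&\le C_\alpha\Lambda^2\ep,\\
\norm\Delta_{s-2\delta}&\le(C_LC_\alpha+2C_NC_y)\Lambda^2\ep
=C_\Delta\Lambda^2\ep,\\
\norm\beta_{s-2\delta}&\le C_W(3C_LC_\alpha+4C_NC_y)\Lambda^3\ep^2
\le3C_WC_\Delta\Lambda^3\ep^2 .
\end{align*}
Suppose that the new pair is admissible. Then the segment from $K(\theta)$ to
$K(\theta)+\Delta(\theta)$ lies in $\cB$. By Taylor's formula,
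\eqref{eq:remainder} and \eqref{eq:averages}, the new errors are
\[
\bar E=N\beta+(\cX L)\xi+\mu\,\D\Delta\,\omega_0+Q_h,\qquad
\bar e=\aver{\D c\,L\xi+Q_c},
\]
where $|Q_h|\le\frac12m_h|\Delta|^2$ and $|Q_c|\le\frac12m_c|\Delta|^2$. Using
Lemma~\ref{lem:geom} and $C_\alpha\le C_LC_\alpha\le C_\Delta$, we obtain
\begin{align*}
\norm{\bar E}_{s-3\delta}&\le
C_\Delta\big(6C_NC_W+1+m_\omega C_y+\tfrac12m_hC_\Delta\big)\Lambda^4\ep^2,\\
|\bar e|&\le m_cC_\Delta\big(1+\tfrac12C_\Delta\big)\Lambda^4\ep^2 .
\end{align*}
Both are at most $C_E\Lambda^4\ep^2$.
\end{proof}

\subsection{Convergence of the iteration}

\begin{proof}[Proof of Theorems \ref{thm:ord} and \ref{thm:iso}]
Put
\[
\delta_j=2^{-j}\delta_0,\qquad s_j=\rho_\infty+6\delta_j,\qquad
\Lambda_j=\Lambda(\delta_j)=2^{\tau j}\Lambda_0,\qquad\ep_j=2^{-4\tau j}\ep_0,
\]
so that $s_0=\rho-2\delta_0$ and $s_{j+1}=s_j-3\delta_j$. We construct
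admissible pairs $(K_j,\omega_j)$ with error at most $\ep_j$ on $\TT^d_{s_j}$,
starting from the given one. Suppose this is done up to index $j$.
Lemma~\ref{lem:step} provides $\Delta_j$ and $\mu_j$, and we set
$K_{j+1}=K_j+\Delta_j$ and $\omega_{j+1}=\omega_j-\mu_j\omega_0$. Since
$\tau\ge1$, the bounds of that lemma and Cauchy's inequality give geometric
series of ratio at most $1/2$:
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_{i\le j}\norm{\Delta_i}_{s_{i+1}}\le2C_\Delta\Lambda_0^2\ep_0,\qquad
\sum_{i\le j}\norm{\D\Delta_i}_{s_{i+1}}\le
\frac{2C_\Delta\Lambda_0^2\ep_0}{\delta_0},\\
\sum_{i\le j}|\mu_i|\le2C_y\Lambda_0\ep_0 .
\end{gathered}
\end{equation}
By the second inequality in \eqref{eq:small}, the three right-hand sides are at
most $r$, so the new pair is admissible on $\TT^d_{s_{j+1}}$. By the first
inequality, its error is at most
\[
C_E\Lambda_j^4\ep_j^2=(C_E\Lambda_0^4\ep_0)\,\ep_j\le2^{-4\tau}\ep_j=\ep_{j+1}.
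\]
This completes the induction.

By \eqref{eq:sums}, $K_j$ and $\D K_j$ converge uniformly on the closure of
$\TT^d_{\rho_\infty}$, and $\omega_j$ converges. The limit
$(K_\infty,\omega_\infty)$ is admissible and has zero error. The estimates
\eqref{eq:close} and the bound for $\omega_\infty-\omega_0$ are \eqref{eq:sums}
rewritten with $\Lambda_0=\bar c/(\gamma\delta_0^\tau)$, and
$\omega_\infty\in\Theta$ by $H_5'$. In Theorem~\ref{thm:ord} the frequency never
changes, and the last estimate follows from \eqref{eq:close} and the mean value
inequality.
\end{proof}

\appendix

\section{The small divisor estimate}\label{app:russ}

For completeness we recall R\"ussmann's argument for Lemma~\ref{lem:russ}. The
Fourier coefficients of $u$ must be
$\hat u_k=-\hat v_k/(2\pi\mathrm i\,k\cdot\omega)$ for $k\ne0$. Pairing with
unit vectors, it suffices to bound this series for a scalar, complex valued $v$.
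Parseval's identity on the $2^d$ tori $\operatorname{Im}\theta\in\{-s',s'\}^d$,
with $s'\uparrow s$, gives
$\sum_k|\hat v_k|^2\mathrm e^{4\pi s|k|_1}\le2^d\norm v_s^2$. By the
Cauchy--Schwarz inequality,
\[
\norm u_{s-\delta}^2\le\frac{2^d\norm v_s^2}{4\pi^2}\sum_{k\ne0}
\frac{\mathrm e^{-4\pi\delta|k|_1}}{|k\cdot\omega|^2}
=\frac{2^d\norm v_s^2}{4\pi^2}\int_0^\infty4\pi\delta\,
\mathrm e^{-4\pi\delta t}\sum_{0<|k|_1\le t}\frac1{|k\cdot\omega|^2}\;\mathrm dt .
\]
The numbers $k\cdot\omega$ with $|k|_1\le t$ include $0$ and are at least
$\gamma(2t)^{-\tau}$ apart. So the last sum is at most
$\frac{\pi^2}3\gamma^{-2}(2t)^{2\tau}$, and integration gives the stated value
of $c_R$. \qed

\section{List of constants}\label{app:const}

Recall that $\delta_0=(\rho-\rho_\infty)/8$,
$\bar c=\max\{c_R,\gamma\delta_0^\tau,\gamma\delta_0^{\tau-1}\}$ and
$\Lambda_0=\bar c/(\gamma\delta_0^\tau)$. For Theorem~\ref{thm:ord} take
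$m_c=m_\omega=0$, and for Theorem~\ref{thm:iso} take $m_\omega=|\omega_0|$. In
Case III one may take $C_A=0$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Used in & Constants\\
\hline\hline
Lemma \ref{lem:geom} & $C_L=\sigma_K+1+m_p$,\quad $C_W=m_\Omega C_L$\\
\hline
Lemma \ref{lem:N0} & $\chi=\sigma_Bm_GC_L^2$,\quad
$C_A=\frac12\chi\sigma_Bm_J$,\quad $C_N=C_L(C_A+\sigma_Bm_J)$\\
 & $C_N'=(1+m_h)(5+6\chi)C_N$\\
\hline
Lemma \ref{lem:frame} & $C_P=C_L+C_N$,\quad $C_U=2m_\Omega C_P$,\quad
$C_X=m_hC_N+2C_N'$\\
 & $C_T=2C_UC_X+2m_cC_N+m_\omega$,\quad
$C_\Sigma=1+C_A^2+\sigma_B^2+3m_\Omega C_P^2$\\
 & $r=\min\big\{\eta,\ 1/\big(C_\Sigma(2+8\sigma_TC_T)\big)\big\}$\\
\hline
Lemma \ref{lem:step} & $C_y=C_W+2\sigma_T(1+C_U+C_TC_W)$,\quad
$C_\alpha=C_U+C_TC_y$\\
 & $C_\Delta=C_LC_\alpha+2C_NC_y$\\
 & $C_E=C_\Delta\big(1+6C_NC_W+m_\omega C_y+m_c+\frac12(m_h+m_c)C_\Delta\big)$\\
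\hline
Condition \eqref{eq:small} & $C_r=1+3C_WC_L+2C_\Delta+2C_y$\\
\hline
\end{tabular}
\end{center}

With $q=\bar c\,(\rho/\delta_0)^\tau$, the constants in both theorems are
\[
\fC_1=q^4\max\Big\{2^{4\tau}C_E,\ \frac{C_r}{r\Lambda_0^2\min\{1,\delta_0\}}\Big\},
\qquad\fC_2=2q^2C_\Delta,
\]
where $\Lambda_0^2\min\{1,\delta_0\}\ge1$. Finally,
$\fC_3=\fC_2\sup_{\cB}|\D c|$ in Theorem~\ref{thm:ord}, and
$\fC_3=2q\,m_\omega C_y$ in Theorem~\ref{thm:iso}.

\end{document}
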